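# Error PDFs that hold for every model of bounded decorrelation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A new definition of Hessian error PDFs is presented. In the linear Gaussian approximation, one fit gives intervals with at least nominal coverage for every correlation model of the systematic errors that obeys a stated bound on decorrelation. For every observable, the uncertainty is within an explicit factor of the smallest one that any method can guarantee. The factor does not depend on the number of PDF parameters or systematic sources. It is at most 1.94 when each source may decorrelate completely between the ends of a spectrum, and its growth for stronger decorrelation is optimal.

---

Predictions for hadron colliders take their uncertainty bands from the error sets of parton distribution functions (PDFs). These sets depend on how the global fit correlates each systematic error between bins. For an error estimated from two event generators, or from a scale variation, the size in each bin is available but the correlation is an assumption.

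The CT10 NNLO analysis [1] treated each source as fully correlated and described the early ATLAS jet data with $\chi^2/N_{pt}\approx0.8$. More precise LHC data led to *decorrelation models*, which split a source into independent components [2, 3]. The CTEQ-TEA jet study [4] adopts the options with the best $\chi^2$ from a finite list. The CT25 analysis finds that systematic-error models, together with data selection, dominate its uncertainty on $\alpha_s$ [5].

Other approaches regularize the covariance matrix [6] or make the sizes of the errors uncertain [7]. The closest works are by Koch [8], who inflates the errors of a given fit to cover unknown correlations between blocks of data, and by Keshavarzi et al. [9], who scan a two-parameter family of decorrelations. To my knowledge, no existing error set is known to be both valid for all models of bounded decorrelation and close to optimal for each observable.

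This paper constructs such a set. First, the smallest valid uncertainty is identified, and two components per source are shown to attain it. Second, an explicit change of the covariance matrix comes within a factor $\rho$ of this optimum for all observables at once. This is the main result, Theorem 2. Third, no Hessian or replica method can improve the leading growth of $\rho$.

These results concern the uncertainty prescription. No fit to data is performed here. Tensions between experiments and parametrization dependence need their own allowance.

**Selection of correlation models.** As in the Hessian method, theory is linearized in $p$ parameters $a$, and the sizes of the errors are fixed. After subtraction of the reference prediction, the $N$ data points obey

$$D\sim\mathcal N(Aa,\,C),\qquad C=V+\sum_\alpha B_\alpha R_\alpha B_\alpha^T. \tag{1}$$

Here $A$ has rank $p$, and $V\succ0$ contains all errors whose correlations are trusted. Each remaining source $\alpha$ acts on $n_\alpha$ kinematic cells, which may be single bins. The entry $(B_\alpha)_{ik}$ is the published error $\beta_{i\alpha}$ if point $i$ lies in cell $k$, and zero otherwise. The index $\alpha$ is dropped when one source is discussed.

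Any correlation matrix can be written $R_{kl}=u_k\cdot u_l$ with unit vectors $u_k$. Their coordinates are the components of the splitting. Join the cells in a connected graph with weights $c_{kl}\ge0$, and define, for scalar or vector $f$,

$$\mathcal E(f)=\sum_{k<l}c_{kl}\,|f_k-f_l|^2 .$$

The family of *bounded decorrelation* consists of all correlation matrices, of any rank, with

$$\mathcal E(u)=2\sum_{k<l}c_{kl}(1-R_{kl})\le1. \tag{2}$$

The weights are the only new input. They limit the total amount of decorrelation and leave its shape free. The fully correlated model of CT10 always satisfies (2). So does any finite list of splittings, once the weights are small enough.

Theorems 1 and 3 apply to any nonempty, closed, convex family that is also *monotone*: if it contains $R$, it contains every correlation matrix $R'$ with $R'_{kl}\ge R_{kl}$ for all $k,l$. Examples are (2), lower bounds on individual correlations, and the set of all correlation matrices. Let $\mathcal C$ be the set of covariances (1) obtained as each $R_\alpha$ runs over its own family.

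A linearized observable is $X=b\cdot a$. Put $\Sigma_C=(A^TC^{-1}A)^{-1}$ and $K_C=\Sigma_CA^TC^{-1}$. The fit that assumes $C$ gives $\hat a=K_CD$. The Gauss–Markov theorem and differentiation give

$$b^T\Sigma_Cb=\min_{A^Tw=b}w^TCw,\qquad d\Sigma_C=K_C\,dC\,K_C^T . \tag{3}$$

Fix $z>0$ and let $\Phi$ be the standard normal distribution function. An interval for $X$ is called *valid* if its coverage is at least $2\Phi(z)-1$ for every $a$ and every $C\in\mathcal C$. The 90% convention corresponds to $z\approx1.645$.

**Limits of a single model.** Bailey and Harland-Lang warned that an overly rigid correlation can overconstrain the gluon even in a good fit [3]. The following example shows that no fixed tolerance cures this.

Take one source on $n$ bins, with $B=I$ and $V=\sigma^2I$. Let the fit assume any model $R_0$ with fewer than $n$ components. The step vectors

$$\varepsilon^{(j)}_k=-1\ \ (k\le j),\qquad \varepsilon^{(j)}_k=+1\ \ (k>j),\qquad j=0,\dots,n-1,$$

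form a basis. One of them, $\varepsilon$, therefore has a nonzero projection $\varepsilon_\perp$ on the kernel of $R_0$. Let the theory be $a\varepsilon$, and let the true correlation be $(1-\delta)R_0+\delta\,\varepsilon\varepsilon^T$. For small $\delta>0$ it satisfies (2) whenever $R_0$ does so strictly.

The quoted variance of $\hat a$ is

$$\big[\varepsilon^T(\sigma^2I+R_0)^{-1}\varepsilon\big]^{-1}\le\sigma^2/|\varepsilon_\perp|^2 .$$

The true variance is at least $\delta$, because a shift along $\varepsilon$ passes entirely into $\hat a$. For any fixed tolerance, the coverage thus tends to zero as $\sigma\to0$. The fit quality gives no warning. The shift leaves no residual, and the remaining noise has covariance below the assumed one, so $\chi^2_{\min}$ is stochastically no larger than $\chi^2_{n-1}$.

**The smallest valid uncertainty.** Define

$$\Delta_*(b)^2=\max_{C\in\mathcal C}\,b^T\Sigma_Cb .$$

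Part (i) below is a standard minimax argument [10], included to fix the benchmark. Part (ii) shows that sine–cosine splittings of the kind used in Ref. [3] exhaust the problem once the angle is free in every cell.

*Theorem 1.*

*(i) There is a vector $w_*$ with $A^Tw_*=b$ and $\max_{C\in\mathcal C}w_*^TCw_*=\Delta_*^2$. Hence $w_*\cdot D\pm z\Delta_*$ is valid. Every valid interval, however constructed, has worst-case mean length at least $2z\Delta_*$.*

*(ii) The maximum defining $\Delta_*$, and the minimum of $\chi^2=(D-Aa)^TC^{-1}(D-Aa)$ over $a$ and $C\in\mathcal C$, are convex optimization problems. Each is attained with $u_k=(\cos\phi_k,\sin\phi_k)$ for every source. The minimum of $\chi^2$ is stochastically no larger than $\chi^2_{N-p}$.*

*Proof.* (i) Let $C_*$ attain the maximum and set $w_*=K_{C_*}^Tb$. The derivative from $C_*$ towards any $C\in\mathcal C$ is nonpositive. By (3),

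$$w_*^TCw_*\le w_*^TC_*w_*=\Delta_*^2. \tag{4}$$

For the lower bound, fix a model and a prior on $a$. Suppose that the posterior of $X$ is Gaussian with a data-independent width $\Delta$. An interval of length $\ell$ has posterior probability at most $2\Phi(\ell/2\Delta)-1$, an increasing concave function of $\ell$. Validity and Jensen's inequality then imply

$$\langle\ell\rangle\ge2z\Delta, \tag{5}$$

where the average is over the prior and the data. Take the model $C_*$ and the prior $\mathcal N(0,\Lambda I)$. Then $\Delta^2=b^T(\Sigma_{C_*}^{-1}+I/\Lambda)^{-1}b$, which tends to $\Delta_*^2$ as $\Lambda\to\infty$.

(ii) By (3), $b^T\Sigma_Cb$ is concave in $C$. The function $r^TC^{-1}r=\max_y(2y\cdot r-y^TCy)$ is jointly convex in $(r,C)$. This proves convexity of both problems.

Suppose that $C$ maximizes $y^TCy$ over $\mathcal C$ for some vector $y$. I claim that some two-component model $C'\in\mathcal C$ has $C'y=Cy$.

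Each source separately maximizes $v^TRv=|U|^2$, where $v=B^Ty$ and $U=\sum_kv_ku_k$. Choose a unit vector $e$ with $U=|U|e$, and set

$$s_k=e\cdot u_k,\qquad t_k=\sqrt{1-s_k^2},\qquad R'=ss^T+tt^T .$$

The Cauchy–Schwarz inequality for the parts of $u_k,u_l$ orthogonal to $e$ gives $R'_{kl}\ge R_{kl}$. Thus $R'$ is allowed. Since $v^TR'v=|U|^2+(t\cdot v)^2$, maximality forces $t\cdot v=0$. Therefore $R'v=|U|s=Rv$, which proves the claim.

Apply the claim to $C_*$ and $y=w_*$, using (4). It gives $C'w_*=A\Sigma_{C_*}b$. Multiplication by $A^TC'^{-1}$ yields $\Sigma_{C'}b=\Sigma_{C_*}b$, so $C'$ attains $\Delta_*$.

At the minimum of $\chi^2$, let $r$ be the residual and $y=C^{-1}r$. Since $d\chi^2=-y^TdC\,y$ at fixed $r$, the claim applies again. It gives $C'^{-1}r=C^{-1}r$, so $\chi^2$ is unchanged. Finally, the minimum over all models is at most the minimum under the true model, which is distributed as $\chi^2_{N-p}$. ∎

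**Overview of the new error PDFs.** Theorem 1 needs a different fit for each observable. A general-purpose release needs one fit for all of them.

For each source, let $L$ be the graph Laplacian, so that $\mathcal E(f)=f^TLf$, and let $L^+$ be its pseudoinverse. Choose any probability vector $\nu$ on the cells and define

$$G=(I-\mathbf 1\nu^T)\,L^+\,(I-\nu\mathbf 1^T),\qquad \omega^2=\max_kG_{kk}.$$

As shown below, $\omega$ bounds the distance of every $u_k$ from their $\nu$-average. Put

$$\mu=\min(\omega,1),\qquad \eta=\sqrt{1+\omega^2},\qquad q_0=1+\mu\eta,\qquad q_1=1+\mu/\eta .$$

The prescription is to perform the ordinary fit with

$$\boxed{\ \bar C=V+\sum_\alpha B_\alpha\Gamma_\alpha B_\alpha^T,\qquad \Gamma=q_0\mathbf 1\mathbf 1^T+q_1G\ } \tag{6}$$

and to place the eigenvector sets at $\Delta\chi^2=z^2$. The usual symmetric master formula then returns $z\bar\Delta(b)$, where $\bar\Delta(b)^2=b^T\Sigma_{\bar C}b$.

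Let $\rho(\omega)$ be the largest singular value of

$$M=\begin{pmatrix}\sqrt{q_0}&\omega\sqrt{q_1}\\0&\sqrt{q_1}\end{pmatrix},$$

namely

$$\rho(\omega)=\tfrac12\sqrt{(\sqrt{q_0}+\sqrt{q_1})^2+q_1\omega^2}+\tfrac12\sqrt{(\sqrt{q_0}-\sqrt{q_1})^2+q_1\omega^2}. \tag{7}$$

For weak decorrelation, $\rho=1+\omega+O(\omega^2)$. In general $\rho^2\le\operatorname{tr}M^TM=1+2\mu\eta+\eta^2$, so

$$\rho(\omega)\le1+\sqrt{1+\omega^2}. \tag{8}$$

*Theorem 2. Let every source range over a family (2), and let $\rho=\max_\alpha\rho(\omega_\alpha)$. The error PDFs defined by (6) give a valid interval for every observable, and*

$$\Delta_*(b)\le\bar\Delta(b)\le\sqrt{1+(\rho^2-1)F}\;\Delta_*(b)\le\rho\,\Delta_*(b). \tag{9}$$

*Here $F=1-w_*^TVw_*/\Delta_*^2\in[0,1]$ is the share of the optimal variance that comes from sources with uncertain correlations.*

*Proof.* The main step is to show, for one source and every vector $v$, that

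$$\max_Rv^TRv\ \le\ v^T\Gamma v\ \le\ \rho(\omega)^2\max_Rv^TRv, \tag{10}$$

with the maxima taken over (2). Write

$$W=\sum_kv_k,\qquad \gamma=\sqrt{v^TGv},\qquad \bar f=\sum_k\nu_kf_k .$$

The vector $v-W\nu$ is orthogonal to $\mathbf 1$, which spans the kernel of $L$. Also $\gamma^2=(v-W\nu)^TL^+(v-W\nu)$. The Cauchy–Schwarz inequality therefore gives

$$\Big|\sum_kv_k(f_k-\bar f)\Big|\le\gamma\sqrt{\mathcal E(f)},\qquad |f_k-\bar f|\le\omega\sqrt{\mathcal E(f)} . \tag{11}$$

The second bound follows from the first by taking $v$ to be a coordinate vector. Both extend to vector-valued $f$ by projecting on the direction of the vector on the left.

*First inequality of (10).* Let the unit vectors $u_k$ satisfy (2). Then $\sum_kv_ku_k=W\bar u+d$, where $|\bar u|\le1$ and $|d|\le\gamma$. To bound the cross term, set $h_k=\bar u\cdot u_k$. Clearly $|h_k-h_l|\le|u_k-u_l|$. Because $u_k$ and $u_l$ have equal length, we also have

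$$h_k-h_l=\Big(\bar u-\frac{u_k+u_l}2\Big)\cdot(u_k-u_l).$$

By (11), the first factor has length at most $\omega$. Hence $\mathcal E(h)\le\mu^2$, and

$$|\bar u\cdot d|=\Big|\sum_kv_k(h_k-\bar h)\Big|\le\mu\gamma .$$

Using $2|W|\gamma\le\eta W^2+\gamma^2/\eta$, we obtain

$$v^TRv\le W^2+\gamma^2+2\mu|W|\gamma\le q_0W^2+q_1\gamma^2=v^T\Gamma v .$$

*Second inequality of (10).* If $\gamma=0$, the fully correlated model gives $v^TRv=W^2$, and $q_0\le\rho(\omega)^2$ settles this case.

Otherwise let $f=Gv/\gamma$. Since $\nu^TG=0$ and $GLG=G$, we have $\bar f=0$, $\mathcal E(f)=1$ and $v\cdot f=\gamma$. By (11), $|f_k|\le\omega$. With $Q=\sqrt{v^T\Gamma v}$, define

$$s_k=\frac{q_0W+q_1\gamma f_k}{\rho(\omega)\,Q},\qquad m=\frac{q_0|W|+q_1\gamma\omega}{\rho(\omega)\,Q}.$$

Then $|s_k|\le m$ and $v\cdot s=Q/\rho(\omega)$. Moreover,

$$\begin{pmatrix}m\\ \sqrt{\mathcal E(s)}\end{pmatrix}=\frac{M}{\rho(\omega)}\begin{pmatrix}\sqrt{q_0}\,|W|/Q\\ \sqrt{q_1}\,\gamma/Q\end{pmatrix}.$$

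The last column is a unit vector, so $m^2+\mathcal E(s)\le1$. In particular $m<1$.

Now take $u_k=(s_k,\sqrt{1-s_k^2})$. The curve $s\mapsto(s,\sqrt{1-s^2})$ has speed at most $(1-m^2)^{-1/2}$ on $[-m,m]$. Thus

$$\mathcal E(u)\le\frac{\mathcal E(s)}{1-m^2}\le1 .$$

This model is allowed, and it has $v^TRv\ge(v\cdot s)^2=Q^2/\rho(\omega)^2$. This proves (10).

*Conclusion.* The first inequality of (10) gives $C\preceq\bar C$ for all $C\in\mathcal C$. The fitted parameters are Gaussian and unbiased, with true covariance $K_{\bar C}CK_{\bar C}^T\preceq\Sigma_{\bar C}$. Every interval is therefore valid. Equation (3) also gives $\Delta_*\le\bar\Delta$.

For the upper bound, use $w_*$ as a trial vector in (3). Apply the second inequality of (10) to each $v=B_\alpha^Tw_*$. Since the sources range over their families separately, (4) gives

$$\bar\Delta^2\le w_*^T\bar Cw_*\le w_*^TVw_*+\rho^2\big(\Delta_*^2-w_*^TVw_*\big).$$

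This is (9). ∎

Upper bounds on unknown covariances are familiar in data fusion [11]. Green-function kernels are known to be minimax for bounded-energy perturbations [12]. The new step is the two-sided bound (10) under the constraint $R_{kk}=1$, which keeps the published size of the error fixed in every allowed model.

**Other families and the best possible factor.** Outside the families (2), a guarantee that depends on $p$ is still available. It follows from the determinant argument of John and of Kiefer and Wolfowitz [13].

*Theorem 3. Let $C_\dagger$ maximize $\det\Sigma_C$ over $\mathcal C$. Write $K=K_{C_\dagger}$, $\Sigma=\Sigma_{C_\dagger}$ and*

$$\tau=\operatorname{tr}\big[\Sigma^{-1}K(C_\dagger-V)K^T\big].$$

*The fit with $C_\dagger$ and tolerance $\Delta\chi^2=z^2\min(p,1+\tau)$ is valid. Its intervals have half-width at most $z\sqrt{\min(p,1+\tau)}\,\Delta_*(b)$.*

*Proof.* By (3), maximality implies $\operatorname{tr}[\Sigma^{-1}K(C-C_\dagger)K^T]\le0$ for all $C\in\mathcal C$. The largest eigenvalue of a positive semidefinite matrix is at most its trace. Hence $KCK^T\preceq p\Sigma$ and $K(C-V)K^T\preceq\tau\Sigma$. Since $KVK^T\preceq\Sigma$, we also have $KCK^T\preceq(1+\tau)\Sigma$. This proves validity. The bound on the width follows from $b^T\Sigma b\le\Delta_*^2$. ∎

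The next theorem covers any procedure that returns a central value $\hat a(D)$ and an error matrix $S(D)\succeq0$, and quotes $b\cdot\hat a\pm z\sqrt{b^TSb}$. Symmetric dynamic tolerances and replica standard deviations are included.

*Theorem 4. For every $n\ge2$ and $\sigma>0$ there is a problem (1)–(2), with $p=n$ and $\omega^2=n-1$, in which the following holds. Any such procedure that is valid for all $b$ has, for some $b$,*

$$\sup_{a,\,C}\frac{\langle b^TSb\rangle}{\Delta_*(b)^2}\ge\frac{n+\sigma^2}{1+\sigma^2}.$$

As $\sigma\to0$, the unavoidable factor in the uncertainty tends to $\sqrt{1+\omega^2}=\sqrt p$. At these values of $\omega$, the bound (8) is thus within an additive 1 of the best universal factor. The factor $\sqrt p$ in Theorem 3 is sharp.

*Proof.* Take $A=B=I$, $V=\sigma^2I$, the complete graph with $c_{kl}=1/n^2$, and uniform $\nu$. Then $G=nI-\mathbf 1\mathbf 1^T$, so $\omega^2=n-1$. Also $\mathcal E(u)=1-|\bar u|^2$, so every correlation matrix is allowed. Each parameter $a_j$ has $\Delta_*^2=1+\sigma^2$.

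For $b\in\{\pm1\}^n$, choose the model $C=\sigma^2I+bb^T$. The vector $b$ is an eigenvector of $C$ with eigenvalue $\zeta=n+\sigma^2$. Choose the prior $\mathcal N(0,\Lambda I-C)$ with $\Lambda>\zeta$. The data then have the distribution $\mathcal N(0,\Lambda I)$, which is the same for all $b$.

The posterior covariance is $C-C^2/\Lambda$. By (5) and Jensen's inequality,

$$\langle b^TSb\rangle\ge n\zeta\,(1-\zeta/\Lambda).$$

Averaging over the signs replaces the left side by $\langle\operatorname{tr}S\rangle$. Some $j$ therefore has $\langle S_{jj}\rangle\ge\zeta(1-\zeta/\Lambda)$. An average over the prior cannot exceed the supremum over $a$. Letting $\Lambda\to\infty$ completes the proof. ∎

**Application to LHC data.** Suppose that a source decorrelates along one variable, such as jet rapidity, $\ln p_T$ or $m_{t\bar t}$. Rescale the cell positions to $0=\xi_1<\dots<\xi_n=1$, and join neighbors with weights

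$$c_{k,k+1}=\frac1{\kappa^2(\xi_{k+1}-\xi_k)} .$$

By the Cauchy–Schwarz inequality, (2) then contains every splitting with $\int_0^1|u'(\xi)|^2d\xi\le\kappa^2$. One example is $u=(\cos\kappa\xi,\sin\kappa\xi)$. Another is the Gaussian correlation $\exp[-\kappa^2(\xi-\xi')^2/2]$. The value $\kappa=\pi/2$ allows the two ends of the spectrum to be uncorrelated, and $\kappa=\pi$ allows them to be fully anticorrelated.

Let $\nu$ put weight $1/2$ on each end. Then

$$f_k-\bar f=\frac12\sum_{j=1}^{n-1}\varepsilon^{(j)}_k(f_{j+1}-f_j).$$

The energy is diagonal in these increments, so

$$G_{kl}=\sum_{j=1}^{n-1}\frac{\varepsilon^{(j)}_k\varepsilon^{(j)}_l}{4c_{j,j+1}}=\frac{\kappa^2}4\big(1-2|\xi_k-\xi_l|\big),\qquad\omega=\frac\kappa2 .$$

In a fitting code, prescription (6) replaces the shift $\beta_i\lambda$ of a point in cell $k$ by

$$\beta_i\Big[\sqrt{q_0}\,\lambda_0+\frac{\kappa\sqrt{q_1}}2\sum_{j=1}^{n-1}\varepsilon^{(j)}_k\sqrt{\xi_{j+1}-\xi_j}\;\lambda_j\Big],$$

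with the usual penalty $\sum_j\lambda_j^2$. Only the table of correlated errors changes. Table 1 lists the constants, which hold for any binning.

| $\kappa$ | $q_0$ | $q_1$ | Bound on $\bar\Delta/\Delta_*$, any observable | Bound if $F\le1/4$ |
|---|---|---|---|---|
| $\pi/8$ | 1.201 | 1.193 | 1.21 | 1.06 |
| $\pi/4$ | 1.422 | 1.366 | 1.44 | 1.13 |
| $\pi/2$ | 1.999 | 1.618 | 1.94 | 1.30 |
| $\pi$ | 2.863 | 1.538 | 2.76 | 1.63 |

*Table 1: Constants of the prescription and the bounds from (7) and (9), rounded upward.*

For decorrelation in both $p_T$ and rapidity, the graph is the grid of bins, and $G$ and $\omega$ follow from one matrix inversion. In either case $\Gamma$ does not depend on the PDF parametrization or on the other experiments. It can be published once with the data, and Theorem 2 then applies to any linearized fit that uses it.

A coverage statement also survives for nonlinear predictions $T(a)$ and multiplicative errors, where $B_\alpha$ depends on $a$. Following Hartley [14], let $\Pi(a)$ be the orthogonal projector on the columns of $\bar C(a)^{-1/2}\partial T/\partial a$. At the true $a$, the vector $\bar C(a)^{-1/2}(D-T(a))$ is a centered Gaussian with covariance at most $I$. Its squared projection is therefore stochastically no larger than $\chi^2_p$. If $\chi^2_{p,P}$ denotes the $P$-quantile of that distribution, the region

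$$\Big\{a:\ \big|\Pi(a)\,\bar C(a)^{-1/2}\big(D-T(a)\big)\big|^2\le\chi^2_{p,P}\Big\}$$

has coverage at least $P$ for every model in (2). The near-optimality bound (9) is proved only for the linearized fit. The numerical effect on $W$, $Z$ and Higgs cross sections remains to be found from a global fit.
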